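\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf A Sharp Bound on the Order of Scalar Lax Operators and the
Classification of Harry Dym Type Hierarchies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We determine how far the Lax description of the fifth order equation
$u_t=u^4(u^2)_{5x}$ extends to operators of higher order. Consider an
evolution system with $N$ components that is dispersive at a constant
solution. We prove that any scalar differential Lax operator of the system,
regular at this solution, is a polynomial with constant coefficients in a
Lax operator of order at most $2N+2$. No homogeneity is assumed, a single
flow suffices, and the bound is attained for every $N$. We then classify, for
all orders and all flows, the homogeneous differential Lax operators with one
field of Harry Dym type and of Gelfand-Dickey type. They are the powers of
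seven and of six operators respectively. In particular, the fifth order
equation has, up to powers, exactly two Lax operators of Harry Dym type.

\newpage

\section{Introduction}

The Harry Dym equation is the simplest of the nonlinearly dispersive
equations that come from the nonstandard Lax equation
\begin{equation}
L_t=\left[\left(L^{n/m}\right)_{\geq 2},L\right],\qquad
L=u^m\partial^m+\cdots ,\label{hd}
\end{equation}
studied by Konopelchenko and Oevel \cite{oevel}. It corresponds to
$L=u^2\partial^2$. Das and Popowicz \cite{das} showed that $L=u^3\partial^3$
generates two series of flows, the lowest being, after a rescaling of time,
\begin{equation}
u_t=u^4\big(u^2\big)_{5x}.\label{fifth}
\end{equation}
They also looked for other operators with a single field, by testing an ansatz
for $(m,n)=(2,3)$, $(3,5)$ and $(4,7)$, and they stated without proof that
$u^m\partial^m$ gives no consistent equation for $m\geq4$. This leaves open
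whether new hierarchies appear for larger $m$ or $n$.

The same question arises for ordinary Lax equations. Many consistent reductions
come from the construction of Drinfeld and Sokolov \cite{ds}, and further
operators of the type (\ref{hd}) were found in \cite{tian,popowicz}. Hickman,
Hereman, Larue and G\"okta\c s \cite{hickman} gave an algorithm that finds the
scaling invariant Lax pairs of a given equation once the order of $L$ is
chosen, and a recent search within prescribed families of operators is
described in \cite{silo}. De Sole, Kac and Valeri \cite{dkv} developed the
theory of an arbitrary monic scalar operator with infinitely many consistent
flows. Integrable equations themselves have been classified by their
symmetries in large classes with one and two components \cite{sw,mnw2}, but
this does not determine their Lax operators. We know of no earlier result
that limits the order of the Lax operator.

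Here we prove such a result. For a dispersive system with $N$ components, a
scalar differential Lax operator is a polynomial in one of order at most
$2N+2$. This allows us to solve the classification problem for (\ref{hd})
for all $m$ and $n$. The operators that survive are already present in
\cite{das}; what is new is that there are no others. We use the symbolic
calculus of Gelfand and Dikii \cite{gd}, whose applications to symmetries and
to Lax operators are reviewed in \cite{mnw}. The idea of reading off
obstructions at resonances goes back to Zakharov and Schulman \cite{zs}. Our
main observation is that a pole in the quadratic part of the Lax equation is
labelled by a triangle inscribed in the unit circle, and that only one other
pole can cancel it.

In section {\bf 2} we expand the Lax equation about a constant solution. The
poles are analyzed in section {\bf 3}, and the bound is established in section
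{\bf 4}. In section {\bf 5} we construct the consistent hierarchies and show
that the bound is sharp. Section {\bf 6} contains the classification and its
consequences for (\ref{fifth}), and section {\bf 7} a short summary.

\section{Lax Representation}

Let $u_t=K$ be an evolution system for $u=(u^1,\ldots,u^N)$ with a constant
solution $\bar u$, and put $v=u-\bar u$. By a function we mean a formal series
$f_0+f_1+\cdots$, where $f_r$ is a differential polynomial with constant
complex coefficients, homogeneous of degree $r$ in $v$. This covers all
functions of $u,u_x,\ldots$ that are analytic at $\bar u$. Operators are
expanded in the same way. We have $K_0=0$ and $K_1=\Omega(\partial)v$, where
$\Omega$ is a polynomial matrix. We call the system {\em dispersive} if no
eigenvalue of $\Omega(k)$, regarded as an algebraic function of $k$, is affine
in $k$. For $N=1$ this says that the linearized equation has order at least two.

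Suppose that, by virtue of the system,
\begin{equation}
\nabla L\equiv L_t-[B,L]=0,\label{lax}
\end{equation}
where $L$ and $B$ are scalar differential operators. We assume that $L$ has
order $m\geq1$ and is {\em regular}, meaning that its leading coefficient does
not vanish at $v=0$. Nothing more is assumed about $B$. We write
$L_0=P(\partial)$ and $B_0=Q(\partial)$, so that $\deg P=m$.

The symbol of an operator $X_r$ of degree $r\geq1$ is defined by inserting
$v=\sum_{i=1}^r\epsilon_i\xi_ie^{k_ix}$ with $\xi_i\in\mathbb C^N$. The
coefficient of $\epsilon_1\cdots\epsilon_r$ in $X_re^{qx}$ is
\[
\hat X_r\,(\xi_1\otimes\cdots\otimes\xi_r)\,e^{px},\qquad
p=q+k,\qquad k=k_1+\cdots+k_r .
\]
The row vector $\hat X_r$ is polynomial in $q,k_1,\ldots,k_r$. It determines
$X_r$, and its degree in $q$ is the order of $X_r$. If $X$ has no terms of
degree below $r$, the same is true of $\nabla X$, and
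\begin{equation}
\widehat{(\nabla X)}_r=-\hat X_r\Delta_r,\qquad
\Delta_r=Q(p)-Q(q)-\sum_{i=1}^r\Omega(k_i),\label{nabla}
\end{equation}
where $\Omega(k_i)$ acts on the $i$th factor. We write $\hat L_1=\ell(p,q)$ and
$\hat B_1=b(p,q)$. The linear part of (\ref{lax}) is then
\begin{equation}
\ell(p,q)\big(Q(p)-Q(q)-\Omega(p-q)\big)=\big(P(p)-P(q)\big)\,b(p,q).
\label{linear}
\end{equation}

We eliminate $b$ by going to the curve $P(p)=P(q)$. Let $\mu_m$ be the group
of $m$th roots of unity. Let $\chi(\lambda)=\lambda+O(1)$ be the formal Laurent
series in $\lambda^{-1}$ for which $P(\chi(\lambda))$ is a constant multiple of
$\lambda^m$. The series $q_\alpha=\chi(\alpha\lambda)$, $\alpha\in\mu_m$, are
the $m$ distinct roots $s$ of $P(s)=P(q_1)$. We define
\begin{equation}
Z=\{\eta\in\mu_m:\ \eta\neq1,\ \ell(q_\eta,q_1)\neq0\},
\end{equation}
and we let $\mu_d$ be the subgroup generated by $Z$. Replacing $\lambda$ by
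$\alpha\lambda$ shows that, for $\alpha\neq\beta$,
\begin{equation}
\ell(q_\beta,q_\alpha)\neq0\quad\Longleftrightarrow\quad\beta/\alpha\in Z.
\label{edge}
\end{equation}

For $\eta\neq1$ the relation $k=q_\eta-q_1$ can be solved for $\lambda$ in the
field $\mathbb F=\mathbb C((k^{-1}))$. We say that we are {\em on the sheet}
$\eta$ when this substitution is made and $(p,q)=(q_\eta,q_1)$. On this sheet
\begin{equation}
q_\alpha=\frac{\alpha k}{\eta-1}+O(1),\label{sheet}
\end{equation}
so different sheets have different values of $q$. Let $c_\eta\in\mathbb F^N$
and $\theta_\eta\in\mathbb F$ be the values of $\ell(p,q)$ and $Q(p)-Q(q)$ on
the sheet $\eta$. Then $c_\eta\neq0$ exactly when $\eta\in Z$, and
(\ref{linear}) gives
\begin{equation}
c_\eta\,\Omega(k)=\theta_\eta\,c_\eta .\label{eigen}
\end{equation}

Dispersion enters only through the fact that {\em $\Delta_r$ is invertible on
every sheet when $r\geq2$}. Here $k_1,\ldots,k_{r-1}$ are indeterminates over
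$\mathbb F$ and $k_r=k-k_1-\cdots-k_{r-1}$. Indeed, the eigenvalues of
$\Delta_r$ have the form $\theta_\eta-\omega_1(k_1)-\cdots-\omega_r(k_r)$, with
$\omega_i$ eigenvalues of $\Omega$. If one of them vanished, differentiation in
$k_1$ would give $\omega_1'(k_1)=\omega_r'(k_r)$. Since $k_1$ and $k_r$ are
algebraically independent over $\mathbb C$, both sides would be constant and
$\omega_1$ would be affine.

Let us now take the quadratic part of (\ref{lax}). The term $[B_2,L_0]$
vanishes on the sheet $\eta$, which leaves
$c_\eta\hat K_2=\hat L_2\Delta_2+\widehat{[B_1,L_1]}$. Put $s=q+k_1$ and
$s'=q+k_2$. The terms of the commutator in which $\xi_1$ acts first are
\[
\ell(s,q)\otimes b(p,s)-b(s,q)\otimes\ell(p,s)
=-\frac{\ell(s,q)\otimes\ell(p,s)}{P(s)-P(q)}\,\Delta_2 ,
\]
where we have used (\ref{linear}) twice, together with $P(p)=P(q)$. Adding the
terms in which $\xi_2$ acts first, we obtain
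\begin{equation}
c_\eta\hat K_2=\big(\hat L_2-\Phi_\eta\big)\Delta_2,\qquad
\Phi_\eta=\frac{\ell(s,q)\otimes\ell(p,s)}{P(s)-P(q)}
+\frac{\ell(p,s')\otimes\ell(s',q)}{P(s')-P(q)}.\label{quadratic}
\end{equation}
We regard this as an identity between rational functions of $k_1$ over
$\mathbb F$. Note that $\hat L_2$ is a polynomial in $k_1$.

\section{Resonance Conditions}

In this section we show that $d\leq2N+2$. The argument rests on the following
cancellation rule.

\medskip
\noindent{\em Suppose that $\sum_{\nu\neq1}x_\nu c_\nu=0$ with
$x_\nu\in\mathbb F$. If $x_\eta\neq0$ for some $\eta=\alpha\beta\neq1$ with
$\alpha,\beta\in Z$, then $x_{1/\eta}\neq0$ and $\alpha^{-1},\beta^{-1}\in Z$.}
\medskip

To prove it, we discard the terms with $\theta_\nu\neq\theta_\eta$. The
remaining sum still vanishes, by (\ref{eigen}) and the independence of
eigenspaces. The remaining sheets share the same invertible matrix $\Delta_2$.
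Hence (\ref{quadratic}) shows that $\sum x_\nu\Phi_\nu$ is a polynomial in
$k_1$.

Each term of $\Phi_\nu$ has at most simple poles, at $s=q_\gamma$ or at
$s'=q_\gamma$ with $\gamma\in\mu_m$. By (\ref{sheet}) they lie at
\begin{equation}
k_1=z(\nu,\gamma)\,k+O(1)\quad\mbox{and}\quad
k_1=z(1/\nu,\gamma/\nu)\,k+O(1),\qquad
z(\nu,\gamma)=\frac{\gamma-1}{\nu-1},\label{poles}
\end{equation}
respectively. The number $z(\nu,\gamma)$ equals $0$ or $1$ precisely when
$\gamma=1$ or $\gamma=\nu$. Otherwise it determines the triangle
$(1,\gamma,\nu)$, because
\begin{equation}
\gamma=\frac{1-z}{1-\bar z},\qquad \nu=\gamma\,\frac{\bar z}{z}.
\label{triangle}
\end{equation}
Now the first term of $\Phi_\eta$ does have a pole at $s=q_\alpha$, since
$\ell(q_\alpha,q_1)\otimes\ell(q_\eta,q_\alpha)\neq0$ by (\ref{edge}). By
(\ref{poles}) and (\ref{triangle}), the only term that can cancel it is the
second term of $\Phi_{1/\eta}$, at $s'=q_{1/\beta}$. Therefore
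$x_{1/\eta}\neq0$ and
$\ell(q_{1/\eta},q_{1/\beta})\otimes\ell(q_{1/\beta},q_1)\neq0$. In view of
(\ref{edge}), this proves the rule.

We apply it first to a relation with one term. If $\alpha,\beta\in Z$ and
$\eta=\alpha\beta\notin Z\cup\{1\}$, then $c_\eta=0$. The rule forces
$\eta=1/\eta$, so that
\begin{equation}
\alpha\beta=-1,\qquad -\alpha=\beta^{-1}\in Z,\qquad-\beta=\alpha^{-1}\in Z.
\label{exception}
\end{equation}
If no such pair exists, $Z\cup\{1\}$ is closed under multiplication. If there
is such a pair, then $Z\cup\{\pm1\}$ is closed under multiplication. For this
we need only check that it contains $-\gamma=(\gamma\alpha)\beta$ for
$\gamma\in Z$. Either $\gamma\alpha\in Z$, and $-\gamma$ is a product of two
elements of $Z$, or $\gamma\alpha=\pm1$, and $-\gamma=\pm\beta\in Z$. A finite
set of roots of unity closed under multiplication is a group, so in all cases
\begin{equation}
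\mu_d\setminus\{\pm1\}\subseteq Z\subseteq\mu_d .\label{group}
\end{equation}

Let $d\geq5$. Every $\eta\neq1$ in $\mu_d$ is then a product of two elements of
$Z$, namely $\alpha$ and $\eta/\alpha$ for any
$\alpha\in\mu_d\setminus\{\pm1,\pm\eta\}$. By the rule, a relation that
involves $c_\eta$ must involve $c_{1/\eta}$. Consequently the vectors $c_\eta$
with $\eta\in\mu_d$ and ${\rm Im}\,\eta>0$ are linearly independent in
$\mathbb F^N$. There are $\lfloor(d-1)/2\rfloor$ of them, and so
\begin{equation}
d\leq2N+2 .\label{bound}
\end{equation}
For $d\leq4$ this inequality is automatic.

\section{Order of the Lax Operator}

The number $d$ was defined by the linear part of $L$ alone. We now show that it
governs the full operator, which gives our first main result.

\medskip
\noindent{\em Let $L$ be a regular scalar differential Lax operator of a
dispersive system with $N$ components. Then
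\begin{equation}
L=R(M),\qquad M_t=[B,M],\qquad {\rm ord}\,M=d\leq2N+2,\label{main}
\end{equation}
where $M$ is a differential operator and $R$ is a polynomial with constant
coefficients. Moreover, $L$ is not a polynomial in any differential operator of
order less than $d$.}
\medskip

We first decompose $P$, by an argument of the kind introduced by Ritt
\cite{ritt}. Join two distinct roots $q_\alpha,q_\beta$ by an edge if
$\ell(q_\beta,q_\alpha)\neq0$ or $\ell(q_\alpha,q_\beta)\neq0$. By
(\ref{edge}), the connected component of $q_1$ is
$\{q_\alpha:\alpha\in\mu_d\}$. Since $\ell$ has constant coefficients, the
Galois group of $P(s)-P(q_1)$ over $\mathbb C(q_1)$ preserves the graph, and
hence this component. Thus $\prod_{\alpha\in\mu_d}(q_\alpha/\alpha)$ lies in
$\mathbb C(q_1)$. It is integral over $\mathbb C[q_1]$ and begins with
$\lambda^d$, so it equals $\Pi(q_1)$ for a monic polynomial $\Pi$ of degree $d$.

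Both $\Pi(q_1)$ and $P(q_1)$ are invariant under $\lambda\to\alpha\lambda$,
$\alpha\in\mu_d$. Any polynomial in $q_1$ with this invariance has degree
divisible by $d$. Subtracting multiples of powers of $\Pi$ one at a time, we
find $P=R(\Pi)$ for a polynomial $R$ of degree $e=m/d$. The polynomial
\[
H(p,q)=\frac{P(p)-P(q)}{\Pi(p)-\Pi(q)}
\]
vanishes on the $m-d$ sheets $\eta\notin\mu_d$, because $\Pi(q_\eta)$ and
$\Pi(q_1)$ then have different leading terms.

Next we choose $M=g_0\partial^d+\cdots+g_d$, with $g_0=1$ at $v=0$, such that
\[
T=L-R(M)\quad\mbox{has order less than }m-d .
\]
This determines $M$ uniquely. The coefficient of $\partial^m$ fixes $g_0$ as an
$e$th root. For $1\leq j\leq d$, the coefficient of $\partial^{m-j}$ in $R(M)$
is a nonzero constant times $g_0^{e-1}g_j$, plus terms in $g_0,\ldots,g_{j-1}$.
Uniqueness at $v=0$ gives $M_0=\Pi(\partial)$ and $T_0=0$.

Suppose that $T\neq0$ and that it begins in degree $r\geq1$. If $r=1$, then
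$\hat T_1=\ell-H\hat M_1$, which vanishes on the sheets $\eta\notin\mu_d$
because $Z\subseteq\mu_d$. If $r\geq2$, put $X=\nabla M$. Since $\nabla$ is a
derivation, $\nabla R(M)$ begins in the same degree as $X$, and its lowest
symbol is $H$ times that of $X$. But $\nabla R(M)=-\nabla T$. Hence $X$ has no
terms of degree below $r$, and (\ref{nabla}) gives
\begin{equation}
\hat T_r\Delta_r=H\hat X_r .
\end{equation}
As $\Delta_r$ is invertible on the sheets, $\hat T_r$ again vanishes for all
$\eta\notin\mu_d$. In either case $\hat T_r$ is a polynomial in $q$ of degree
less than $m-d$ with $m-d$ distinct zeros, which is a contradiction. Therefore
$T=0$. It follows that $\nabla R(M)=0$, and then that $X=0$. This proves
(\ref{main}).

Finally, suppose that $L=\tilde R(\tilde M)$ with $\tilde M$ of order
$\tilde d$, and define $\tilde\Pi$ and $\tilde H$ from $\tilde M_0$ as above.
Then $\tilde H$ divides $\ell$. For $\eta\in Z$ we must therefore have
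$\tilde\Pi(q_\eta)=\tilde\Pi(q_1)$, and so $\eta^{\tilde d}=1$. Thus $d$
divides $\tilde d$, which completes the proof.

We remark that some hypothesis on $\Omega$ is necessary, since every $L$
satisfies (\ref{lax}) for $u_t=u_x$ and $B=\partial$.

\section{Consistent Hierarchies}

From now on we consider
\begin{equation}
L_t=[B,L],\qquad B=\left({\cal L}^n\right)_{\geq\kappa},\qquad
{\cal L}=L^{1/m},\qquad n\geq2,\label{flow}
\end{equation}
in the Harry Dym case $\kappa=2$ and in the Gelfand-Dickey case $\kappa=0$. In
this section we check that the operators in the following table give nonzero
consistent flows for the values of $n$ shown. We also show that (\ref{bound})
is sharp. Products in the table denote composition, and $u=1+v$ when $\kappa=2$.
\begin{equation}
\begin{array}{c|l|l|l|l}
d&\kappa=2&\kappa=0&\ell/q^\kappa&n\\ \hline
1&u\partial&\mbox{none}&1/q&\mbox{all}\\
2&u^2\partial^2&\partial^2+2v&2&\mbox{odd}\\
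3&u^3\partial^3&\partial^3+3v\partial&3q&\mbox{prime to }6\\
3&\partial u^3\partial^2&\partial^3+3\partial v&3p&\mbox{prime to }6\\
3&u^{3/2}\partial u^{3/2}\partial^2&\partial^3+\frac32(v\partial+\partial v)
 &\frac32(p+q)&\mbox{prime to }6\\
4&u^2\partial u^2\partial^3&(\partial^3+2v\partial+2\partial v)\partial
 &2q(p+q)&\mbox{odd}\\
4&\partial u^2\partial u^2\partial^2&\partial(\partial^3+2v\partial+2\partial v)
 &2p(p+q)&\mbox{odd}
\end{array}\label{table}
\end{equation}
The third order operators with $\kappa=0$ are the familiar ones of the
Sawada-Kotera and Kaup-Kupershmidt equations.

For $L=u\partial$ we have $L^n=B+a\partial$, where $a$ is the function
$(u\partial)^{n-1}u$. Hence
\begin{equation}
u_t=ua_x-au_x=u^nu_{nx}+\cdots .\label{first}
\end{equation}
The other operators are reductions by an adjoint symmetry. This mechanism is
well known \cite{oevel,ds,kuper}, and we give the argument for completeness.

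Let $L=S\partial^j$ with $j=\kappa$ or $\kappa+1$, where $S$ is a differential
operator of order $\sigma$ with $S^*=(-1)^\sigma S$, monic if $\kappa=0$. Then
$L^*=(-1)^m\partial^jL\partial^{-j}$, and uniqueness of the root gives
${\cal L}^*=-\partial^j{\cal L}\partial^{-j}$. For odd $n$ the operator
$A={\cal L}^n\partial^{-j}$ therefore satisfies $A^*=(-1)^{j+1}A$. When
$j=\kappa+1$ it is self-adjoint, so it has no $\partial^{-1}$ term. For both
values of $j$ we obtain $B=A_+\partial^j$, where $A_+=A_{\geq0}$, and
(\ref{flow}) becomes
\begin{equation}
S_t=A_+\partial^jS-S\partial^jA_+ .\label{sflow}
\end{equation}
The right hand side has the same symmetry as $S$. Its order is at most
$\sigma+\kappa-2$, because $[B,L]=[L,({\cal L}^n)_{<\kappa}]$. Thus
(\ref{sflow}) is a consistent system for the free coefficients of $S$.

When $j=\kappa+1$, the absence of a $\partial^{-1}$ term in $A$ also gives
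\begin{equation}
\left(\partial{\cal L}^n\partial^{-1}\right)_{\geq\kappa}
=\partial A_+\partial^\kappa=\partial B\partial^{-1}.\label{conjugate}
\end{equation}
Hence $\partial S\partial^\kappa$ generates the same equations as
$S\partial^{\kappa+1}$. The operator $S$ contains a single field for
$\sigma=2-\kappa$ and $\sigma=3-\kappa$, and these two choices give the last
six rows of (\ref{table}).

Since $P=q^m$ and $Q=q^n$, on the sheet $\eta$ we have $p=\eta q$ and
\begin{equation}
\theta_\eta=\frac{\eta^n-1}{(\eta-1)^n}\,k^n .\label{theta}
\end{equation}
In each of the last six rows, $\zeta=e^{2\pi i/d}$ belongs to $Z$ and
$\zeta^n\neq1$ for the listed $n$. By (\ref{eigen}), the flows are nonzero.

To see that the bound is sharp, take $\kappa=2$ and
\begin{equation}
L=\sum_{i=1}^N\left(w_i\partial^{2i-1}+\partial^{2i-1}w_i\right)\partial^3 ,
\qquad m=2N+2,
\end{equation}
with any $n>1$ prime to $m$. Then (\ref{sflow}) is a system for
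$w_1,\ldots,w_N$. We expand it about $w_N=\frac12$, with the other $w_i$ equal
to zero. The components of $\ell$ are $q^3(p^{2i-1}+q^{2i-1})$. At fixed $k$,
the bracket is an odd polynomial of degree $2i-1$ in $p+q$. On the $N$ sheets
with ${\rm Im}\,\eta>0$, the values $p+q=k(\eta+1)/(\eta-1)$ have distinct
nonzero squares. By Vandermonde's determinant, the corresponding $c_\eta$ form a
basis of $\mathbb F^N$. All eigenvalues of $\Omega$ are then given by
(\ref{theta}) and are nonzero multiples of $k^n$, so the system is dispersive.
Since $e^{2\pi i/m}\in Z$, we have $d=2N+2$.

\section{Classification of the Lax Operators}

We now consider the general homogeneous operator with one field,
\begin{align}
\kappa=2:\quad&L=u^m\partial^m+a_1\partial^{m-1}+\cdots+a_m,
&&m\geq1,\nonumber\\
\kappa=0:\quad&L=\partial^m+mv\,\partial^{m-2}+a_3\partial^{m-3}+\cdots+a_m,
&&m\geq2.\label{class}
\end{align}
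Here $\partial$ has dimension one and $a_j$ has dimension $j$. For $\kappa=2$
the field $u=1+v$ has dimension zero, and $a_j$ is a polynomial in
$u_x,u_{xx},\ldots$ whose coefficients are arbitrary functions of $u$, analytic
at $u=1$. This includes the ansatz of \cite{das}. For $\kappa=0$ the field $v$
has dimension two and $a_j$ is a differential polynomial. Our second main result
is the following.

\medskip
\noindent{\em For an operator (\ref{class}) and an integer $n\geq2$, the Lax
equation (\ref{flow}) is a consistent, nonzero evolution equation if and only if
$L$ is a positive integer power of an operator in the table (\ref{table}) and
$n$ is one of the values listed with it.}
\medskip

Sufficiency follows from section {\bf 5}, since taking a power of $L$ does not
change $B$. For the converse, put $\delta=m+\kappa-2$. The function $K$ is read
off from the coefficient of $\partial^\delta$ in (\ref{flow}), and homogeneity
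gives $\Omega=\omega k^n$ with $\omega$ constant. The symbol $\ell$ is
homogeneous of degree $\delta$, with $\ell(q,q)=mq^\delta$.

Divisibility will always refer to polynomials in $q$ over
$\mathbb C(k_1,\ldots,k_r)$, with $p=q+k$. The roots of $p^j-q^j$ are the simple
roots $k/(\eta-1)$, $\eta\in\mu_j\setminus\{1\}$. All symbols of $B$ are
divisible by $q^\kappa$. Hence (\ref{linear}) shows that
\begin{equation}
J=q^\kappa(p^m-q^m)\quad\mbox{divides}\quad E\ell,\qquad
E=p^n-q^n-\omega k^n.\label{divide}
\end{equation}
The degree of $J$ in $q$ is $\delta+1$.

\medskip
{\em The flow is dispersive.} Suppose that $\omega=0$, and let $g=\gcd(m,n)$.
If $g=1$, then $E$ is prime to $J$. So $J$ divides $\ell$, which is impossible
by degree.

If $g\geq2$, write ${\cal L}^g=G+Y$ with $G=({\cal L}^g)_{\geq\kappa}$, so that
$G_0=\partial^g$. We have $Y\neq0$, since otherwise $B={\cal L}^n$ and the flow
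vanishes. Let $Y$ begin in degree $r\geq1$. Its lowest symbol $y$ is a Laurent
series in $q^{-1}$ of degree less than $\kappa$. For $j=m,n$ the operator
${\cal L}^j-G^{j/g}$ begins in degree $r$ with the symbol
\[
H_j\,y,\qquad H_j=\frac{p^j-q^j}{p^g-q^g}.
\]
In particular, $H_my$ is a polynomial. The operator
$C={\cal L}^n-B=({\cal L}^n-G^{n/g})_{<\kappa}$ has no terms of degree below
$r$, and $\hat C_r-H_ny$ is a polynomial divisible by $q^\kappa$. From
$L_t=[L,C]$ we see that $K$ has no terms of degree below $r$ and that
\[
\ell\,\hat K_r=(p^m-q^m)\,\hat C_r .
\]
The left hand side is divisible by $q^\kappa H_m$. Indeed, it vanishes if $r=1$,
while $\ell=H_m\hat G_1$ if $r>1$. Dividing by $H_m$, we find that $(p^n-q^n)y$
is a polynomial divisible by $q^\kappa$. Now $p^n-q^n$ is prime to both $H_m$
and $q$. Hence $y$ is itself a polynomial divisible by $q^\kappa$, and so $y=0$
by degree. This contradiction shows that $\omega\neq0$.

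We can therefore apply (\ref{main}) with $N=1$ and $\Pi=q^d$. It gives
$L=M^{m/d}$, where $M={\cal L}^d$ is a differential operator and $d\leq4$. For
$\kappa=0$ the value $d=1$ is excluded, as it would give $L=\partial^m$. The
operator $M$ is again of the form (\ref{class}) and has the same flow. From here
on we may assume that $m=d\leq4$.

\medskip
{\em The linear part appears in the table.} We have
$E=(1-\omega)k^n+nk^{n-1}q+O(q^2)$. If $d=1$, then $\kappa=2$, and
(\ref{divide}) shows that $q$ divides $\ell$. So $\ell=q$.

If $d\geq2$, let $\zeta=e^{2\pi i/d}$. Since $Z$ generates $\mu_d$ and satisfies
(\ref{group}), it contains $\zeta$ and $\zeta^{-1}$. By (\ref{eigen}),
$\theta_\zeta=\theta_{1/\zeta}=\omega k^n\neq0$, whereas (\ref{theta}) gives
$\theta_{1/\zeta}=(-1)^{n+1}\theta_\zeta$. Thus $n$ is odd and $\zeta^n\neq1$,
which are the conditions in the table. It follows that $\zeta^n=\zeta^{\pm1}$
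and
\[
|\omega|=|\zeta-1|^{1-n}<1 .
\]
So $E$ is prime to $q$, and $q^\kappa$ divides $\ell$. For $d=2$ this gives
$\ell=2q^\kappa$. For $d=4$ we also have $-1\notin Z$, since otherwise
$|\omega|=2^{1-n}$. We are left with
\begin{align*}
d=3:\quad&\ell=q^\kappa(ap+a'q),&&a+a'=3,\\
d=4:\quad&\ell=q^\kappa(p+q)(ap+a'q),&&a+a'=2 .
\end{align*}

The constants $a,a'$ are fixed by one pole of (\ref{quadratic}). Put
$\gamma_\pm=\ell(\zeta^{\pm1},1)\neq0$ and $\eta=\zeta^2$. If $(p,q)$ is the
sheet $\eta$, then $(-q,-p)$ is the sheet $1/\eta$. At $k_1=(\zeta-1)q$ we have
$s=\zeta q$ on the first of these sheets and $s'=-\zeta q$ on the second. Since
$\kappa$ is even, the first term of $\Phi_\eta$ and the second term of
$\Phi_{1/\eta}$ have there the residues
\begin{equation}
\frac1d\,\gamma_+^2\,q^\delta(\zeta q)^{\kappa-1}\qquad\mbox{and}\qquad
\frac1d\,\gamma_-^2\,(-p)^\delta(\zeta q)^{\kappa-1}.\label{residues}
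\end{equation}
By section {\bf 3}, no other term has a pole at this point.

For $d=4$ the two sheets coincide, $p=-q$ and $c_{-1}=0$. So $\Phi_{-1}$ is a
polynomial, and
\[
0=\gamma_+^2+\gamma_-^2=2i(a'+ia)^2-2i(a'-ia)^2=-8aa' .
\]
For $d=3$ we have $c_\eta=\gamma_-q^\delta$ and
$c_{1/\eta}=\gamma_+(-p)^\delta$. Equation (\ref{quadratic}) then evaluates the
same residue in two ways,
\begin{equation}
\mathop{\rm Res}_{k_1=(\zeta-1)q}\frac{\hat K_2}{\Delta_2}
=-\frac{(\zeta q)^{\kappa-1}}{3}\,\frac{\gamma_+^2}{\gamma_-}
=-\frac{(\zeta q)^{\kappa-1}}{3}\,\frac{\gamma_-^2}{\gamma_+},\label{invariant}
\end{equation}
and therefore
\[
0=\gamma_+^3-\gamma_-^3=3(\zeta-\zeta^2)\,aa'(a'-a).
\]
The solutions are precisely the five symbols with $d=3,4$ in (\ref{table}).

\medskip
{\em The linear part determines the operator.} Let $\tilde L$ be the operator in
the table with the same order and linear part as $L$. By section {\bf 5}, its
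$n$th flow is consistent. Suppose that $T=L-\tilde L$ is nonzero and begins in
degree $r\geq2$. By (\ref{class}), its order is less than $\delta$. The
differences $B'=B-\tilde B$ and $K'=K-\tilde K$ have no terms of degree below
$r$. Subtracting the two Lax equations gives
\[
\Delta_r\hat T_r=\ell\,\hat K'_r+(p^m-q^m)\,\hat B'_r .
\]
Here $\Delta_r-E=\omega(k^n-\sum_ik_i^n)$ is nonzero and independent of $q$. Put
$h=\hat K'_r/(\Delta_r-E)$. Then
\[
\Delta_r\,(\hat T_r-h\ell)=(p^m-q^m)\,\hat B'_r-hE\ell ,
\]
which is divisible by $J$. At a root of $J$ we have
$\Delta_r={\rm const}\cdot k^n-\omega\sum_ik_i^n\neq0$. So $J$ divides
$\hat T_r-h\ell$, whose degree is at most $\delta$, and hence $\hat T_r=h\ell$.
The coefficient of $q^\delta$ now gives $h=0$, contrary to $T_r\neq0$. Thus
$L=\tilde L$, and the classification is complete.

\medskip
Let us return to the fifth order equation. {\em Up to a rescaling of time, the
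operators (\ref{class}) with $\kappa=2$ that generate (\ref{fifth}) are exactly
the powers of}
\begin{equation}
u^3\partial^3\qquad\mbox{\em and}\qquad
\partial u^3\partial^2=u^3\partial^3+3u^2u_x\partial^2 .\label{two}
\end{equation}
The first generates it by \cite{das}, and the second by (\ref{conjugate}). To
exclude the others we use $\hat K_2/\Delta_2$, which depends only on the
equation and is unchanged by a rescaling of time. The number
$\gamma_+^2/\gamma_-$ in (\ref{invariant}) equals $3$ for the operators
(\ref{two}), but it equals $-\frac32$ for the remaining third order operator
$u^3\partial^3+\frac32u^2u_x\partial^2$. (In \cite{das} the roles of the
coefficients $3$ and $\frac32$ are interchanged.) The pole (\ref{invariant})
lies at $k_1/k=-e^{2\pi i/3}$, whereas for $d=2,4$ equation (\ref{quadratic})
allows poles only at $k_1/k\in\mathbb Q(i)$. Lastly, for $d=1$ equation
(\ref{first}) reads $u_t=u^5u_{5x}+10u^4u_xu_{4x}+\cdots$, which is not
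proportional to $u^4(u^2)_{5x}=2u^5u_{5x}+10u^4u_xu_{4x}+\cdots$.

The classification also proves the assertion of \cite{das} about
$u^m\partial^m$, and section {\bf 3} gives more. {\em For $m\geq4$, the operator
$u^m\partial^m$ is not a Lax operator of any scalar equation that is dispersive
at a nonzero constant solution, whatever the differential operator $B$.} Here
$\ell$ is a multiple of $q^m$, so $Z=\mu_m\setminus\{1\}$ and $d=m$. The bound
(\ref{bound}) excludes $m\geq5$. For $m=4$ the nonzero scalars $c_i$ and
$c_{-1}$ satisfy a linear relation that does not involve $c_{-i}$. Since
$i=(-1)(-i)$, this violates the cancellation rule.

\section{Conclusion}

We have shown that the number of fields in a dispersive system limits the order
of its scalar Lax operators. Apart from taking polynomials, the order is at most
$2N+2$, and this value occurs for every $N$. For homogeneous operators with one
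field we have obtained the complete list of operators and flows, in both the
Harry Dym and the Gelfand-Dickey classes. The sequence that begins with the
Harry Dym equation and the fifth order equation (\ref{fifth}) therefore has no
continuation through differential operators of higher order.

Our results concern scalar differential operators that are regular at a constant
solution. They do not cover pseudo-differential operators, such as the second
Harry Dym operator of \cite{tian}, or equations that are singular at constants,
such as the Krichever-Novikov equation. These cases remain open.

\end{document}
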